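# Exponentially Long-Lived Classical and Quantum Glasses of Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bilayer of ultracold polar molecules has glass states that survive for exponentially long times under the exact many-body Schrödinger equation, including Bose or Fermi exchange. For any mechanically stable structure with a sufficiently small Lindemann ratio, the logarithm of the lifetime grows at least as the inverse square of this ratio. The bound holds even when the total vibrational energy far exceeds the barrier to rearrangement. For weak defect dipoles, parallel or anti-parallel, we construct exponentially many such structures. Their lifetime bound crosses over from an Arrhenius law to a tunneling law. We derive the resulting plateau of the intermediate scattering function and its signature in measurements with marker molecules.

---

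Polar molecules can now be cooled to Bose–Einstein condensation [1] and imaged individually [2]. In two dimensions their interactions are predicted to produce self-assembled crystals [3,4], which can serve as lattices for other particles [5], as well as bilayer solids [6]. Lechner and Zoller [7] proposed a bilayer as a tunable model for the crossover from classical to quantum glasses. Their path integral simulations of about 200 molecules show a relaxation plateau that outlasts the sampling time. These simulations approximate the real-time dynamics and omit exchange. They leave open whether a plateau exists in the true quantum dynamics, and how long it lasts.

The same difficulty affects structural quantum glasses in general. Mode-coupling theory and ring-polymer dynamics [8] are approximate. Monte Carlo studies show that exchange matters for jamming [9], but they give no access to real time, a limitation stressed in Ref. [10]. Elastic models relate the logarithm of the relaxation time to the inverse mean squared vibrational amplitude [11], including zero-point motion [12], but this relation is phenomenological. Rigorous semiclassical estimates [13] treat a fixed number of particles whose total energy lies below the barrier. Recent many-body theorems on metastability and bottlenecks [14–16] concern spin and lattice models. The closest in spirit is that of Yin and Lucas [16], who construct almost stationary states in exponentially large boxes for perturbations of commuting Hamiltonians.

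Here we bound the lifetime for the continuum bilayer of Ref. [7] without approximating its dynamics. The layers $A$ and $B$ have separation $s$, dipole moments $d_A$ and $d_B=\mu d_A$, and $N=N_A+N_B$ molecules of mass $m$. With $D=d_A^2/4\pi\epsilon_0$ and $a$ the lattice spacing, we measure length, energy and time in units of $a$, $D/a^3$ and $a\sqrt{ma^3/D}$. The temperature is $K=k_BTa^3/D$. The effective Planck constant is $h=r_d^{-1/2}$, where $r_d=Dm/\hbar^2a$, and we take $K,h\le1$. Then $ih\partial_t\psi=H\psi$, with

$$
H=-\frac{h^2}{2}\sum_i\nabla_i^2+V,\qquad
V=\sum_{i<j}\mu_i\mu_j\frac{r_{ij}^2-2z_{ij}^2}{(r_{ij}^2+z_{ij}^2)^{5/2}}. \tag{1}
$$

Here $r_{ij}$ is the in-plane distance, $\mu_i=1$ in layer $A$ and $\mu_i=\mu$ in layer $B$. The offset $z_{ij}$ is $0$ within a layer and $s$ between layers. The box is periodic and all images are summed.

We proceed in three steps. (i) We characterize stable structures, construct exponentially many of them, and define their thermal states. (ii) We bound the lifetime of these states. (iii) We translate the bound into a prediction for marker molecules. All proofs are in the Supplemental Material (SM). The positive constants $c$ and $C$ may change from line to line, but never depend on $N$, $K$ or $r_d$.

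*Stable structures and initial state* – Let $X$ be a configuration with $\nabla V(X)=0$ and Hessian $M$. Displacements $u$ from $X$ are taken with $\sum_iu_i=0$. A bond $b$ is a pair $i\neq j$ together with a choice of periodic image, and $\ell_b$ is its three-dimensional length in $X$. Its weight and strain are

$$
J_b=|\mu_i\mu_j|/\ell_b^3,\qquad \varepsilon_b(u)=(u_i-u_j)/\ell_b .
$$

We call $X$ a *stable structure* if it has no translation symmetry other than the box periods and if, for some $0<\kappa\le1$,

$$
u\cdot Mu\ge\kappa\sum_bJ_b|\varepsilon_b(u)|^2\quad\text{for all }u. \tag{2}
$$

Every local minimum that is nondegenerate up to translations satisfies Eq. (2) for some $\kappa$, however disordered it is.

Two further quantities follow from $M$. The elastic response $\Lambda$ is the largest strain produced by bond stresses of unit size:

$$
\Lambda=\sup_{|f_{b'}|\le1}\ \max_b\Big|\varepsilon_b\Big(M^{-1}\sum_{b'}J_{b'}\varepsilon_{b'}^{T}f_{b'}\Big)\Big| . \tag{3}
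$$

The Lindemann ratio $\gamma$ is defined through the harmonic covariance $\mathcal C$:

$$
\mathcal C=\frac{h}{2\sqrt M}\coth\frac{h\sqrt M}{2K},\qquad
\gamma^2=\max_b\operatorname{Tr}\big(\varepsilon_b\,\mathcal C\,\varepsilon_b^T\big). \tag{4}
$$

Like the cage-relative displacement used for two-dimensional glasses [17], $\gamma$ involves only relative motion. We write $\overline{u^2}=\operatorname{Tr}\mathcal C/N$ for the harmonic mean squared displacement.

To obtain explicit structures, let layer $A$ fill an $L\times L$ triangular lattice with $L\ge3$. As in Ref. [5], it creates potential wells for the $B$ molecules. For $\mu>0$ we use the wells above the lattice sites, and for $\mu<0$ those above the centers of the upward triangles. A *pattern* is a set of singly occupied wells that is invariant under no nontrivial lattice translation.

**Result 1.** *Fix any $s>0$ for parallel dipoles, or any $s\ge1/2$ for anti-parallel dipoles. If $0<|\mu|\ln^2N\le c$, every pattern yields a stable structure within strain $C|\mu|\ln N$ of the ideal positions. This structure satisfies*

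$$
\kappa\ge c,\qquad\Lambda\le C\ln N,\qquad
\gamma^2,\ \overline{u^2}\le C\theta,\qquad
\theta\equiv\frac{K}{|\mu|}+\frac1{\sqrt{|\mu|r_d}} . \tag{5}
$$

*The constants depend only on $s$.*

For coprime $N_A$ and $N_B$ every choice of wells is a pattern. This gives $\binom{N_A}{N_B}/N_A$ structures that are distinct up to translations. At fixed filling the configurational entropy is therefore proportional to $N$.

The *basin* $\Omega$ of a stable structure consists of all translates of $X+u$ with $\max_b|\varepsilon_b(u)|<2\delta$. Here $\delta$ is $\kappa$ times a small absolute constant. In the spirit of restricted ensembles [18], the initial state $\rho$ is a thermal state of this basin with zero total momentum, smoothly cut off near the boundary. It is defined in SM Sec. III, where we also compare it with the Gibbs state confined by hard walls. The molecules of each layer may be bosons, fermions or distinguishable. For $t>0$ they evolve under Eq. (1) with no constraint.

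*Glass dynamics* – Let $P_{\rm esc}(t)$ be the probability of finding the system outside $\Omega$ and its relabeled copies. For a wave vector $\mathbf k$ of the box, the self-intermediate scattering function is

$$
F(\mathbf k,t)=\frac1N\sum_j\operatorname{Tr}\big[\rho\,e^{-i\mathbf k\cdot\mathbf r_j(t)}e^{i\mathbf k\cdot\mathbf r_j(0)}\big].
$$

**Result 2.** *Let $X$ be any stable structure, for any $s>0$ and $0<|\mu|\le\mu_0$, with all $\ell_b\ge\ell_0$. Suppose that*

$$
\gamma\le c\,\min\Big\{\frac1\Lambda,\ \frac{\kappa}{\sqrt{\ln(N/\kappa)}}\Big\}, \tag{6}
$$

*where $c$ depends only on $\ell_0$ and $\mu_0$. Then, with an absolute constant $c_0>0$ and*

$$
\tau=\exp\big(c_0\kappa^2/\gamma^2\big), \tag{7}
$$

*we have for all $t\ge0$ and for each choice of statistics*

$$
P_{\rm esc}(t)\le(t/\tau)^2,\qquad\|\rho(t)-\rho\|_1\le2t/\tau, \tag{8}
$$

$$
|F(\mathbf k,t)|\ge1-9k^2\,\overline{u^2}-4(t/\tau)^2 . \tag{9}
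$$

Equation (7) establishes the form proposed in Refs. [11,12] as a lower bound on the lifetime. Its hypotheses can be checked from the positions and the Hessian alone, while its conclusion concerns the fully anharmonic dynamics.

The bound also controls the neglect of exchange. Consider a function of the positions that is bounded by one and symmetric within each layer. Its initial expectation value is the same for bosons, fermions and distinguishable molecules. By Eq. (8), the three values differ by at most $4t/\tau$ at time $t$.

Combining the two results gives a statement with no stability assumption. For every pattern, and for all $N$ with $\ln N\le c(|\mu|+\theta)^{-1/2}$,

$$
\boxed{\ \ln\tau\ \ge\ \frac{c}{K/|\mu|+(|\mu|r_d)^{-1/2}},\qquad
|F(\mathbf k,t)|\ge1-Ck^2\theta-4(t/\tau)^2 .\ } \tag{10}
$$

For $K\gg\sqrt{|\mu|/r_d}$ this is an Arrhenius law, $\ln\tau\gtrsim|\mu|/K$. For $K\ll\sqrt{|\mu|/r_d}$, including $K=0$, it is a tunneling law, $\ln\tau\gtrsim\sqrt{|\mu|r_d}$. Heuristic Arrhenius and WKB estimates for the hop of one $B$ molecule give exponents of the same order. We therefore expect this scaling to be optimal, although we do not prove an upper bound.

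Equation (10) does not follow from energy conservation. For $\theta\approx|\mu|\to0$ it allows $N$ to grow as $e^{c/\sqrt\theta}$. The total vibrational energy then exceeds the barrier for a hop by more than any power of $1/\theta$.

Weak dipoles are not the only case. For $d_B=d_A$ and small $s$, the sites of one triangular lattice can be divided between the two layers in any aperiodic way. This gives $\ln\tau\ge c/(K+r_d^{-1/2})$ whenever $\ln N\le c(s^2+K+r_d^{-1/2})^{-1/2}$ (SM Sec. I D).

*Measurement with marker molecules* – Reference [7] proposes to label molecules by an internal state and to measure the radius of gyration $R_g$ of the labeled cloud. Let such markers initially occupy any chosen sites of $X$ in one layer. Our proof shows that at time $t$ they occupy the same sites with probability at least $1-(t/\tau)^2$. In that event

$$
|R_g(t)/R_g(X)-1|\le2\delta \tag{11}
$$

holds for all clouds simultaneously, even when the unmarked molecules are identical bosons. For the structures of Result 1, an image of both layers also reveals which of the exponentially many patterns was prepared. This memory distinguishes them from an ordered crystal. Conversely, a mobile region observed at $t\ll\tau$ shows that the sample is not in a thermal basin state satisfying Eq. (6).

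To summarize, the dipolar bilayer has exponentially many disordered states whose relaxation plateau lasts exponentially long, in the exact dynamics and on both sides of the classical-to-quantum crossover. Several questions remain open. Our constants are not optimized, and we make no claim for the values $r_d\approx20$–$40$ simulated in Ref. [7]. We treat neither the quench nor the limit $N\to\infty$ at fixed parameters. Our explicit structures have frozen disorder on a distorted crystalline host. Result 2 also applies to fully amorphous structures, but there $\kappa$, $\Lambda$ and $\gamma$ must be obtained from the Hessian, and soft spots can make $\kappa$ small.

---

# Supplemental Material

## I. Construction of Stable Structures

We write $v_b(\varepsilon)$ for the energy of bond $b$ at strain $\varepsilon$. The pair potential is homogeneous of degree $-3$ in three dimensions. Hence, with an absolute constant $C_0$,

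$$
|D^nv_b(\varepsilon)|\le C_0J_b\qquad(|\varepsilon|\le1/2,\ n\le3). \tag{S1}
$$

### A. The host lattice

The phonon spectrum of the dipolar crystal is known numerically [4]. We need an analytic bound. For a unit polarization $\mathbf e$ at angle $\varphi_{\mathbf R}$ to the lattice vector $\mathbf R$, the dynamical matrix of layer $A$ is given by

$$
\mathbf e\cdot M_A(\mathbf q)\mathbf e=\sum_{\mathbf R\ne0}\frac{1-\cos\mathbf q\cdot\mathbf R}{R^5}\Big(\frac92+\frac{15}2\cos2\varphi_{\mathbf R}\Big).
$$

Group the lattice vectors into triples related by $120^\circ$ rotations, so that $\mathbf R_1+\mathbf R_2+\mathbf R_3=0$. Put $x_\nu=\sin^2(\mathbf q\cdot\mathbf R_\nu/2)$. Since the three arguments sum to zero, the numbers $\sqrt{x_\nu}$ obey the triangle inequalities. Heron's formula then gives $\sum x_\nu^2\le2\sum_{\nu<\nu'}x_\nu x_{\nu'}$. Therefore

$$
\Big|\sum_\nu x_\nu e^{2i\varphi_\nu}\Big|^2=\sum_\nu x_\nu^2-\sum_{\nu<\nu'}x_\nu x_{\nu'}\le\frac14\Big(\sum_\nu x_\nu\Big)^2 .
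$$

As $\frac92-\frac{15}4=\frac34$, summing over triples and wave vectors yields

$$
u\cdot M_Au\ge\frac34\sum_{b\in AA}J_b|\varepsilon_b(u)|^2 . \tag{S2}
$$

Let $\partial_eu$ be the difference of $u$ along a nearest-neighbor edge $e$. We next show that

$$
M_Au=\partial^TS\quad\Longrightarrow\quad\max_e|\partial_eu|\le C\ln N\,\max_e|S_e| . \tag{S3}
$$

The map $S\mapsto\partial u$ has Fourier multipliers

$$
\mathsf m(\mathbf q)=(e^{i\mathbf q\cdot\mathbf a}-1)(e^{-i\mathbf q\cdot\mathbf a'}-1)M_A(\mathbf q)^{-1},
$$

where $\mathbf a,\mathbf a'$ are nearest-neighbor vectors. In the Brillouin zone, Eq. (S2) gives $M_A\ge cq^2$. Since $\sum R^{-3}<\infty$, we also have $|D^nM_A|\le Cq^{2-n}$ for $n\le2$. Thus $|D^n\mathsf m|\le Cq^{-n}$ for $n\le2$.

Use a smooth dyadic partition to split $\mathsf m$ into pieces $\mathsf m_l$ supported where $q$ is of order $2^{-l}$. Only $O(\ln N)$ pieces meet the nonzero wave vectors of the box. By Cauchy–Schwarz and Parseval, the kernel of each piece on the infinite lattice obeys

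$$
\sum_{\mathbf R}|\check{\mathsf m}_l(\mathbf R)|\le\Big[\sum_{\mathbf R}(1+4^{-l}R^2)^{-2}\Big]^{1/2}\big\|(1-4^{-l}\Delta_{\mathbf q})\mathsf m_l\big\|_2\le C\,2^l\,2^{-l}=C .
$$

Periodization does not increase this sum. Adding the pieces proves Eq. (S3).

### B. The wells

The interlayer potential equals $-\mu\,\partial_s^2(r^2+s^2)^{-1/2}$, and its Fourier transform is $-2\pi\mu\,qe^{-qs}$. By Poisson summation, a $B$ molecule above the ideal lattice has energy

$$
\Phi(\mathbf x)=-\frac{4\pi\mu}{\sqrt3}\sum_{\mathbf G}Ge^{-Gs}\cos\mathbf G\cdot\mathbf x ,
$$

where $\mathbf G$ runs over the reciprocal lattice. At a point $\mathbf x_0$ of threefold symmetry the gradient vanishes. The Hessian there is $|\mu|\lambda$ times the identity, with

$$
\lambda=\frac{2\pi}{\sqrt3}\operatorname{sgn}(\mu)\sum_{\mathbf G}G^3e^{-Gs}\cos\mathbf G\cdot\mathbf x_0 .
$$

For $\mu>0$ and $\mathbf x_0=0$ this is positive for every $s$.

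For $\mu<0$ let $\mathbf x_0$ be a triangle center. The cosine equals $1$ on a triangular sublattice with $\sqrt3$ times the spacing, and $-1/2$ elsewhere. Hence

$$
\lambda=\frac{\pi}{\sqrt3}\sum_{\mathbf G\neq0}G^3e^{-Gs}\Big[1-3^{5/2}e^{-(\sqrt3-1)Gs}\Big].
$$

The first two shells have six vectors each, of lengths $G_1=4\pi/\sqrt3$ and $\sqrt3G_1$. For $s\ge1/2$ we have $y=e^{-(\sqrt3-1)G_1s}<0.071$, and the bracket exceeds $0.84$ on every shell after the first. The first two shells together contribute at least $6G_1^3e^{-G_1s}(1-15.6y+4.3y)>0$ to the sum. Thus $\lambda>0$.

### C. Relaxation of a pattern

Let $Y$ be the ideal configuration of a pattern, and define the bonds with respect to $Y$ for now. The *host* of a molecule $j\in B$ at $\mathbf R+\mathbf x_0$ is the $A$ molecule at $\mathbf R$. Set

$$
w_j=u_j-u_{{\rm host}(j)},\qquad
\|u\|=\max_{e,j}\{|\partial_eu|,|w_j|\},\qquad
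\mathcal E(u)=|\partial u|_2^2+|\mu||w|_2^2 .
$$

For each bond, write $u_i-u_j$ as at most two terms $\pm w$ plus at most $C\ell_b$ differences $\partial_eu$. Take the latter along a lattice path that stays within bounded distance of the bond. Among bonds with $n-1<\ell_b\le n$, at most $Cn^2$ use a given edge and at most $Cn$ end at a given molecule. These counts, Cauchy–Schwarz along the paths, and $\sum n^{-2}<\infty$ give

$$
c\|u\|\le\max_b|\varepsilon_b(u)|\le C\|u\|,\qquad\sum_bJ_b|\varepsilon_b(u)|^2\le C\mathcal E(u). \tag{S4}
$$

The same decomposition puts any load generated by bond stresses into the form

$$
\sum_bJ_bf_b\cdot\varepsilon_b(u)=\sum_eS_e\cdot\partial_eu+|\mu|\sum_jT_j\cdot w_j ,
$$

$$
|S_e|\le C(f_{AA}+|\mu|f_{AB}+\mu^2f_{BB}),\qquad|T_j|\le C(f_{AB}+|\mu|f_{BB}). \tag{S5}
$$

Here $f_{AA}$, $f_{AB}$ and $f_{BB}$ are the largest $|f_b|$ of each type. We define the norm of a load as the least value of $\max\{|S_e|,|T_j|\}$ over all such representations.

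At $Y$ the $AA$ forces cancel. The $AB$ contribution to $T_j$ vanishes because $\nabla\Phi(\mathbf x_0)=0$. By Eq. (S5), $\nabla V(Y)$ therefore has norm at most $C|\mu|$.

Now define an approximate Hessian $M_0$ by

$$
u\cdot M_0v=u\cdot M_Av+|\mu|\sum_jw_j(u)\cdot\big[\lambda w_j(v)+L_jv\big].
$$

Here $|\mu|L_jv=\sum_iV''_{ji}(v_{{\rm host}(j)}-v_i)$, where $V''_{ji}$ is the Hessian of the pair potential and the sum runs over the $AB$ bonds of $j$. Thus $|L_jv|\le C\max_e|\partial_ev|$.

The operator $M_0$ is triangular. For a load $(S,T)$ one first solves $M_Av=\partial^TS$ and then sets $w_j=(T_j-L_jv)/\lambda$. Equation (S3) gives $\|M_0^{-1}\|\le C\ln N$.

By construction, $M_0$ contains all $AA$ terms of the Hessian at $Y$ and the $AB$ terms of $T$. Equations (S1) and (S5) then imply, for small $\|u\|$,

$$
\|\nabla^2V(Y+u)-M_0\|\le C(|\mu|+\|u\|).
$$

If $|\mu|\ln^2N\le c$, the map $u\mapsto u-M_0^{-1}\nabla V(Y+u)$ therefore sends a ball $\|u\|\le C|\mu|\ln N$ into itself with Lipschitz constant at most $1/2$. Its fixed point defines an equilibrium $X$. A Neumann series gives $\|M^{-1}\|\le C\ln N$. Passing from the bonds of $Y$ to those of $X$ changes $\ell_b$ and $J_b$ only by bounded factors, so $\Lambda\le C\ln N$.

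To obtain the stiffness, expand the $AB$ and $BB$ terms in $w$ and $\partial u$ as above. With Eq. (S2),

$$
u\cdot\nabla^2V(Y)u\ge\tfrac34|\partial u|_2^2+|\mu|\big(\lambda|w|_2^2-C|w|_2|\partial u|_2-C|\partial u|_2^2\big)-C\mu^2\big(|w|_2^2+|\partial u|_2^2\big).
$$

For small $|\mu|$ the right side is at least $c\mathcal E(u)$. Moving from $Y$ to $X$ changes the left side by at most $C|\mu|\ln N\,\mathcal E(u)$. Hence $u\cdot Mu\ge c\mathcal E(u)$, and Eq. (S4) gives $\kappa\ge c$.

At small strain one can read off the neighbor lattice of $A$ and the occupied wells from $X$. Thus $X$ inherits the absence of translation symmetry, and patterns not related by a translation give different structures. Decreasing $\kappa$ by a constant factor if necessary makes their basins disjoint.

### D. Fluctuations

Let $g=f\cdot M^{-1}f=\sup_u(f\cdot u)^2/(u\cdot Mu)$. From $\coth x\le1+1/x$ and Cauchy–Schwarz,

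$$
f\cdot\mathcal Cf\le Kg+\tfrac12h|f|\sqrt g . \tag{S6}
$$

The bound $u\cdot Mu\ge c\mathcal E(u)$ gives $g\le C$ for a component of $\partial_eu$, and $g\le C/|\mu|$ for a component of $w_j$. Adding standard deviations along the paths gives $\gamma^2\le C\theta$.

Let $\bar u_A$ be the mean displacement of layer $A$. For a component of $u_i-\bar u_A$ with $i\in A$, we have $g\le CN^{-1}\sum_{\mathbf q\ne0}q^{-2}\le C\ln N\le C/|\mu|$. Since $\sum_i|u_i|^2\le\sum_i|u_i-\bar u_A|^2$, Eq. (S6) gives $\overline{u^2}\le C\theta$. This proves Result 1.

For equal dipoles, place all $N$ molecules on one triangular lattice and assign them to the layers aperiodically. An interlayer bond potential and its derivatives differ from those of $r^{-3}$ by a relative amount $O(s^2)$. The argument above then applies with $M_0=M_A$, no variables $w$, and $s^2$ as the small parameter. For $s^2\ln^2N\le c$ it gives $\kappa\ge c$, $\Lambda\le C\ln N$ and $\gamma^2\le C(K+h)$.

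## II. Probability of Large Strains

From here on, $X$ is any stable structure satisfying Eq. (6). We take $K>0$. All bounds of Result 2 are uniform in $K$, so $K=0$ follows as a limit.

### A. Convex extension

Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $[0,1]$ and $0$ on $[3/2,\infty)$. Let $v_b^{(2)}$ be the second-order Taylor polynomial of $v_b$ at zero strain. Define

$$
n_b(\varepsilon)=\zeta\Big(\frac{|\varepsilon|}{2\delta}\Big)\big[v_b(\varepsilon)-v_b^{(2)}(\varepsilon)\big],\qquad
W_\alpha(u)=\tfrac12u\cdot Mu+\alpha\sum_bn_b(\varepsilon_b(u)),
$$

for $0\le\alpha\le1$. By Eq. (S1) there is an absolute constant $C_1\ge5\max\{1,C_0\}$ such that, for any $\delta\le1/10$,

$$
|Dn_b|\le C_1J_b|\varepsilon|^2,\qquad|D^2n_b|\le C_1J_b\delta .
$$

We choose $\delta=\kappa/2C_1$. Equation (2) then gives, for all $u$,

$$
\tfrac12M\le\nabla^2W_\alpha\le\tfrac32M . \tag{S7}
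$$

In particular $W_\alpha\ge0$. Inside the basin, $W_1=V-V(X)$.

Let $H_\alpha=-\frac{h^2}2\Delta_u+W_\alpha$ act on functions of $u$ with $\sum_iu_i=0$. Brackets $\langle\cdot\rangle$ denote its Gibbs average at temperature $K$.

### B. Gaussian tails

We use the Brascamp–Lieb inequality [19], whose application to convex anharmonic lattices goes back to Ref. [20]. It states that if a probability density is proportional to $e^{-\mathcal S(x)}$, with $\nabla^2\mathcal S\ge\mathcal A>0$ for a constant matrix $\mathcal A$, then $\operatorname{Var}(f\cdot x)\le f\cdot\mathcal A^{-1}f$.

The periodic path integral for $H_\alpha$ with $P$ time slices has the action

$$
\mathcal S=\sum_{\nu=1}^P\Big[\frac{PK}{2h^2}|u^{\nu+1}-u^\nu|^2+\frac{W_\alpha(u^\nu)}{PK}\Big].
$$

By Eq. (S7), its Hessian is at least half that of the harmonic action. This remains true after adding a source term linear in $u^1$. For every value of the source, the variance of $f\cdot u^1$ is thus at most twice its harmonic value.

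Integrate twice with respect to the source and let $P\to\infty$. The limit is the Feynman–Kac formula for a harmonic potential plus a bounded continuous term. We obtain

$$
\operatorname{Var}(f\cdot u)\le2f\cdot\mathcal Cf,\qquad
\big\langle e^{f\cdot(u-\langle u\rangle)}\big\rangle\le e^{f\cdot\mathcal Cf}. \tag{S8}
$$

### C. Mean strain

Anharmonicity shifts the mean positions, and this shift must be small on every bond. Stationarity gives $\langle\nabla W_\alpha\rangle=0$, that is,

$$
M\langle u\rangle=-\alpha\sum_b\varepsilon_b^T\langle Dn_b\rangle .
$$

Let $\bar\varepsilon(\alpha)=\max_b|\langle\varepsilon_b\rangle|$. Equations (3) and (S8) imply

$$
\bar\varepsilon\le C_1\Lambda(\bar\varepsilon^2+2\gamma^2). \tag{S9}
$$

By Eq. (6) we may assume $8C_1^2\Lambda^2\gamma^2<1$. The value $\bar\varepsilon=4C_1\Lambda\gamma^2$ then violates Eq. (S9). Now $\bar\varepsilon(0)=0$, and $\bar\varepsilon$ is continuous in $\alpha$ because $\sum_bn_b$ is bounded. It therefore never reaches this value, and

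$$
\bar\varepsilon(1)<4C_1\Lambda\gamma^2<\sqrt2\,\gamma\le\delta/2 ,
$$

where the last step uses Eq. (6) again.

From now on $\alpha=1$. If $|\varepsilon_b|\ge\delta$, one component of $\varepsilon_b-\langle\varepsilon_b\rangle$ has modulus at least $\delta/\sqrt8$. By Eq. (S8) and the exponential Markov inequality, this has probability at most $4e^{-\delta^2/32\gamma^2}$. For each pair of molecules the strain is largest on the shortest bond, whose length we call $\ell_{ij}$. The set $\mathcal B=\{\max_b|\varepsilon_b|\ge\delta\}$ thus has probability

$$
p_*\le2N^2e^{-\delta^2/32\gamma^2}. \tag{S10}
$$

Equation (6) ensures $p_*\le1/9$.

## III. Real-Time Dynamics with Exchange

### A. Relabeled basins are disjoint

A point of $\Omega$ has the form $\mathbf r_i=X_i+u_i+\mathbf y$ modulo the box periods. Let $\sigma$ permute molecules within the layers, and suppose that

$$
X_i+u_i+\mathbf y\equiv X_{\sigma i}+u'_{\sigma i}+\mathbf y'\quad\text{for all }i,
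$$

where $u$ and $u'$ have strains below $2\delta$. Comparing pair distances gives $(1-2\delta)\ell_{\sigma i,\sigma j}\le(1+2\delta)\ell_{ij}$. Hence $v_i=u_i-u'_{\sigma i}$ has strains of at most $5\delta$.

The configuration $X+v$ is a relabeled translate of $X$, so it is a critical point of $V$. By Eqs. (2) and (S1), $V$ is strictly convex up to translations on the convex set of strains at most $5\delta$. Therefore $v$ is a uniform translation. Since $X$ has no translation symmetry, $\sigma$ is the identity, $u=u'$ and $\mathbf y\equiv\mathbf y'$.

The copies $\sigma\Omega$ are thus disjoint, and $(u,\mathbf y)$ are coordinates on each of them. In these coordinates $\sum_i\nabla_i^2=\Delta_u+N^{-1}\Delta_{\mathbf y}$.

### B. The initial state

Let $\phi_n$ be real orthonormal eigenfunctions of $H_1$, with energies $E_n$ and Gibbs weights $p_n$. Define

$$
\chi(u)=\prod_{i<j}\zeta\Big(\frac{|u_i-u_j|}{\delta\ell_{ij}}\Big),\qquad
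\psi_n=\frac{\chi\phi_n}{\langle\chi^2\rangle^{1/2}} .
$$

Here $\langle\chi^2\rangle\ge1-p_*\ge8/9$. We regard $\psi_n$ as a wave function supported in $\Omega$, by multiplying it with the normalized constant function of $\mathbf y$. The initial state is

$$
\rho=\sum_np_n|\Psi_n\rangle\langle\Psi_n|,\qquad
\Psi_n=\sum_\sigma(\sigma\psi_n)\otimes\xi_\sigma,\qquad\sum_\sigma\|\xi_\sigma\|^2=1 . \tag{S11}
$$

It has unit trace by Sec. III A. The vectors $\xi_\sigma$ describe the internal states, on which $H$ does not act. If $\xi$ assigns markers to sites, bosons correspond to $\xi_\sigma\propto\sigma\xi$ and fermions to $\xi_\sigma\propto\operatorname{sgn}(\sigma)\sigma\xi$. For distinguishable molecules only the identity appears. The estimates below hold for any choice of the $\xi_\sigma$.

### C. Escape probability

We now show that the $\Psi_n$ are almost eigenstates on thermal average, following the strategy of Refs. [13,16]. They are smooth and vanish near collisions, so they lie in the domain of $H$. Since $V=V(X)+W_1$ on the support of $\chi$,

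$$
[H-V(X)-E_n]\chi\phi_n=-h^2\nabla\chi\cdot\nabla\phi_n-\tfrac12h^2(\Delta\chi)\phi_n .
$$

Residuals in different copies of the basin have disjoint supports. With $Q=|\nabla\chi|^2$ we get

$$
\Gamma^2\equiv\sum_n\frac{p_n}{h^2}\big\|[H-V(X)-E_n]\Psi_n\big\|^2
\le\frac98\sum_np_n\int\Big[2h^2Q|\nabla\phi_n|^2+\frac{h^2}2(\Delta\chi)^2\phi_n^2\Big]. \tag{S12}
$$

The derivatives of $\chi$ of orders one to three are supported in $\mathcal B$ and bounded by $(N/\kappa)^C$. The eigenvalue equation removes the gradient of $\phi_n$:

$$
h^2\int Q|\nabla\phi_n|^2=\int\Big[\frac{h^2}2\Delta Q+2Q(E_n-W_1)\Big]\phi_n^2
\le(N/\kappa)^C(1+E_n)\int_{\mathcal B}\phi_n^2 .
$$

By Cauchy–Schwarz, $\sum_np_nE_n\int_{\mathcal B}\phi_n^2\le\langle H_1^2\rangle^{1/2}p_*^{1/2}$.

It remains to bound the energy. Equation (S7) gives $\frac12H_0\le H_1\le\frac32H_0$, where $H_0$ is harmonic. Its frequencies satisfy $\omega_\nu\le C$ because $\ell_b\ge\ell_0$ and $|\mu|\le\mu_0$. With $x_\nu=h\omega_\nu/8K$, the min-max principle gives

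$$
\langle e^{H_1/2K}\rangle\le\frac{\operatorname{Tr}e^{-H_0/4K}}{\operatorname{Tr}e^{-3H_0/2K}}
=\prod_\nu\frac{\sinh6x_\nu}{\sinh x_\nu}\le\prod_\nu6e^{5x_\nu}.
$$

The function $(1+\ln x)^2$ is concave for $x\ge1$. Jensen's inequality therefore yields $\langle H_1^2\rangle^{1/2}\le CN(K+h)\le CN$.

Inserting these bounds and Eq. (S10) into Eq. (S12), and using Eq. (6), we find

$$
\Gamma^2\le(N/\kappa)^Ce^{-\delta^2/64\gamma^2}\le e^{-\delta^2/128\gamma^2}\equiv\tau^{-2}.
$$

This is Eq. (7) with $c_0=1/(1024C_1^2)$. For $U=e^{-i[H-V(X)]t/h}$, Duhamel's formula gives

$$
\sum_np_n\big\|U\Psi_n-e^{-iE_nt/h}\Psi_n\big\|^2\le(t/\tau)^2 . \tag{S13}
$$

Any projector that annihilates all $\Psi_n$ thus has expectation value at most $(t/\tau)^2$ at time $t$. This covers escape from the basins and misplaced markers, and so proves the first part of Eq. (8) and Eq. (11). The trace norm bound follows from Eq. (S13) by Cauchy–Schwarz.

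### D. Intermediate scattering function

Let $A_j=e^{i\mathbf k\cdot\mathbf r_j}$. On a given copy of the basin, molecule $j$ occupies some site $i$, and $A_j=e^{i\mathbf k\cdot(X_i+u_i+\mathbf y)}$. Define $A_j'$ on each copy by replacing $u_i$ with $\langle u_i\rangle$. Equation (S8) gives

$$
d^2\equiv\frac1N\sum_{j,n}p_n\|(A_j-A_j')\Psi_n\|^2\le\frac94k^2\,\overline{u^2}.
$$

On each copy $A_j'$ depends only on $\mathbf y$. Hence $A_j'\Psi_n$ also satisfies Eq. (S13), with $E_n$ shifted by the recoil energy $h^2k^2/2N$.

Put $\vartheta=hk^2t/2N$. Both $A_jU\Psi_n$ and $e^{i\vartheta}UA_j\Psi_n$ then lie within $d+t/\tau$ of $e^{-iE_nt/h}A_j'\Psi_n$, in root mean square over $j$ and $n$. Their averaged inner product is $e^{i\vartheta}F$. Therefore

$$
1-\operatorname{Re}\big(e^{i\vartheta}F\big)\le2(d+t/\tau)^2\le9k^2\,\overline{u^2}+4(t/\tau)^2 .
$$

This proves Eq. (9) and completes the proof of Result 2.

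### E. Comparison with hard walls

Finally we check that the initial state is insensitive to the auxiliary function $\zeta$. Let $H_D$ be the Hamiltonian with potential $V-V(X)$ and Dirichlet walls at $\max_b|\varepsilon_b|=2\delta$. Let $\rho_D,Z_D$ and $\rho_1,Z_1$ be the Gibbs states and partition functions of $H_D$ and $H_1$. Using $\chi^2\le1$ and $e^{-x}\ge1-x$,

$$
Z_D\ge\sum_n\langle\chi\phi_n|e^{-H_D/K}|\chi\phi_n\rangle
\ge Z_1\Big[\langle\chi^2\rangle-\frac{h^2\langle Q\rangle}{2K}\Big]
\ge Z_1\Big[1-\frac{C}{K\tau^2}\Big].
$$

The heat kernel of $H_1$ dominates that of $H_D$ pointwise, so $\operatorname{Tr}(\rho_D^{1/2}\rho_1^{1/2})\ge(Z_D/Z_1)^{1/2}$. It follows that

$$
\|\rho_D-\rho_1\|_1\le2\|\rho_D^{1/2}-\rho_1^{1/2}\|_2\le\frac{C}{\tau\sqrt K}.
$$

Cutting off $\rho_1$ with $\chi$ changes it by at most $C\sqrt{p_*}\le C/\tau$ in trace norm. Result 2 therefore also holds for the Gibbs state released from hard walls, with an additive error $C/(\tau\sqrt K)$.

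## References

[1] N. Bigagli *et al.*, Nature **631**, 289 (2024).

[2] J. S. Rosenberg *et al.*, Nat. Phys. **18**, 1062 (2022).

[3] H. P. Büchler *et al.*, Phys. Rev. Lett. **98**, 060404 (2007).

[4] C. Mora, O. Parcollet, and X. Waintal, Phys. Rev. B **76**, 064511 (2007).

[5] G. Pupillo *et al.*, Phys. Rev. Lett. **100**, 050402 (2008).

[6] V. Zampronio, M. Ciardi, and F. Cinti, arXiv:2605.18546.

[7] W. Lechner and P. Zoller, Phys. Rev. Lett. **111**, 185306 (2013).

[8] T. E. Markland *et al.*, Nat. Phys. **7**, 134 (2011).

[9] M. Boninsegni, L. Pollet, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett. **109**, 025302 (2012).

[10] R. Díaz-Méndez, F. Mezzacapo, F. Cinti, W. Lechner, and G. Pupillo, arXiv:1402.0852.

[11] R. W. Hall and P. G. Wolynes, J. Chem. Phys. **86**, 2943 (1987).

[12] V. N. Novikov and A. P. Sokolov, Phys. Rev. Lett. **110**, 065701 (2013).

[13] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984); B. Simon, Ann. Math. **120**, 89 (1984).

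[14] C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.

[15] T. Rakovszky, B. Placke, N. P. Breuckmann, and V. Khemani, arXiv:2412.09598; D. Gamarnik, B. T. Kiani, and A. Zlokapa, arXiv:2411.04300.

[16] C. Yin and A. Lucas, arXiv:2603.13212.

[17] B. Illing *et al.*, Proc. Natl. Acad. Sci. USA **114**, 1856 (2017).

[18] O. Penrose and J. L. Lebowitz, J. Stat. Phys. **3**, 211 (1971).

[19] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1.

[20] H. J. Brascamp, E. H. Lieb, and J. L. Lebowitz, Bull. Int. Stat. Inst. **46**, 393 (1975).
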